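\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\B{\mathcal B}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\fa{\mathfrak a}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\title[Strong $H^\infty$ well-posedness of $p$-evolution equations]
{A necessary and sufficient condition for strong $H^\infty$ well-posedness of $p$-evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $p$-evolution equations of any order $p\geq2$, in any space dimension, whose principal part has complex coefficients depending on time and space. We characterize the principal parts for which the Cauchy problem is well-posed in $H^\infty$ for every time dependent pseudo-differential lower order term. Among the asymptotically flat ones, we characterize those for which it is well-posed for every decaying lower order term. In particular, for Schr\"odinger type equations the non-trapping condition is necessary even when an arbitrary loss of derivatives is allowed.
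\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p\geq2$ and $n\geq1$ be integers and let $I\subseteq\R$ be an open interval. This paper is about the $p$-evolution operators
\begin{equation}\label{op}
P_b=D_t+a^w(t,x,D_x)+b^w(t,x,D_x),\qquad a(t,x,\xi)=\sum_{|\alpha|=p}a_\alpha(t,x)\xi^\alpha,
\end{equation}
on $I\times\R^n$. Here $D=-i\partial$, the superscript $w$ denotes Weyl quantization, and $a_\alpha\in C^2(I;\B^\infty)$, where $\B^\infty$ consists of the complex functions on $\R^n$ whose derivatives of every order $\geq0$ are bounded. The lower order term $b$ ranges over the class $\cL$ of symbols which are measurable in $t$ and bounded in $S^{p-1}=S^{p-1}_{1,0}$, locally uniformly in $t$. This includes all differential operators of order less than $p$ with coefficients in $C(I;\B^\infty)$, and the family $\{P_b\}_{b\in\cL}$ does not depend on the quantization. We say that the Cauchy problem
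\begin{equation}\label{CP}
\begin{cases}
P_bu=f & \text{in }J\times\R^n,\\
u(T_0)=g & \text{in }\R^n
\end{cases}
\end{equation}
is \emph{well-posed in $H^\infty$} if it has a unique solution $u\in C(J;H^\infty)$ for every $J=[T_0,T_1]\subset I$, $g\in H^\infty$ and $f\in L^\infty(J;H^\infty)$. The norm of $H^\nu$ is written $\|\cdot\|_\nu$, and that of $L^2$ is written $\|\cdot\|$.

Well-posedness requires $\Im a\leq0$ (Mizohata \cite{M}). When $a$ is real and independent of $x$, much is known about the restrictions on $b$. Ichinose \cite{I1} for Schr\"odinger operators, and Ascanelli, Boiti and Zanghirati \cite{ABZ} for $n=1$ and all $p$, proved that $H^\infty$ well-posedness forces a logarithmic bound on integrals of the imaginary part of the coefficients of order $p-1$. Sufficient decay conditions are given in \cite{KB}, \cite{ABZ1}. For $n=1$, $p\leq6$ and time independent coefficients, $L^2$ well-posedness has been characterized (see \cite{T}, \cite{Kim} and the references there).

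When $a$ depends on $x$, there is a question which comes first: \emph{which principal parts admit all lower order terms, or at least all those which decay at infinity?} We speak of strong well-posedness, by analogy with the problem of strong hyperbolicity studied by Ivrii and Petkov \cite{IP}. Positive results for real $a$ assume that no bicharacteristic is trapped, or a smallness condition on the coefficients (see \cite{Doi1}, \cite{KPRV} for $p=2$, and \cite{Ch}, \cite{FT} for higher order). For Riemannian metrics, non-trapping is necessary for the sharp smoothing effect (\cite{Doi2}, \cite{Bu}), and a bound on integrals along geodesics is necessary for $L^2$ well-posedness (\cite{I2}). Degenerate leading coefficients on the line are studied in \cite{CG}, \cite{JO}. We know of no earlier proof that general trapping obstructs $H^\infty$ well-posedness, even for $p=2$. The difficulty is that an unstable ray carries a wave packet of frequency $\lambda$ only over a length $O(\log\lambda)$. On that length $b$ amplifies the packet by a power of $\lambda$, which $H^\infty$ well-posedness permits.

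We answer the question for all $n$ and $p$, with no hypothesis on the nature of the trapping. For fixed $t$, call \emph{ray} an integral curve $s\mapsto(x(s),\xi(s))$ in $\{\xi\neq0\}$ of
\[
X=|\xi|^{1-p}\big(\nabla_\xi\Re a\cdot\nabla_x-\nabla_x\Re a\cdot\nabla_\xi\big).
\]
Rays are the bicharacteristics of $\Re a(t,\cdot,\cdot)$, parametrized so that they exist for all $s\in\R$. The damping and the growth rate of the frequency are
\[
q=-|\xi|^{-p}\Im a,\qquad k=X\log|\xi|.
\]
Both are bounded, and homogeneous of degree $0$ in $\xi$.

\begin{Th}\label{th1}
The Cauchy problem \eqref{CP} is well-posed in $H^\infty$ for every $b\in\cL$ if and only if $\Im a\leq0$ and, for each $t\in I$,
\begin{equation}\tag{G}\label{G}
\text{there are $S,c>0$ such that }\int_0^Sq(t,x(s),\xi(s))\,ds\geq c\ \text{ along every ray.}
\end{equation}
\end{Th}

Thus every real principal part requires some restriction on $b$, as was shown in \cite{ABZ} for $a=a_p(t)\xi^p$. To treat decaying lower order terms we suppose that, for $t$ in each compact subinterval of $I$, there are $\varepsilon\in(0,1]$ and $c,R_0,C_\beta>0$ such that
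\begin{equation}\label{flat}
\begin{gathered}
|\partial_x^\beta a_\alpha|\leq C_\beta\la x\ra^{-|\beta|-\varepsilon}\quad(\beta\neq0),\\
|\nabla_\xi\Re a|+|\Im a|\geq c\quad(|x|\geq R_0,\ |\xi|=1).
\end{gathered}
\end{equation}
In $|x|<R_0$ the symbol may degenerate in any way.

\begin{Th}\label{th2}
Under \eqref{flat} the following statements are equivalent.
\begin{itemize}
\item[(i)] Problem \eqref{CP} is well-posed in $H^\infty$ for every $b\in\cL$ which vanishes for $x$ outside a compact set.
\item[(ii)] Problem \eqref{CP} is well-posed in $H^\infty$ for every $b\in\cL$ such that, for all $\alpha,\beta$ and locally uniformly in $t$,
\begin{equation}\label{decay}
|\partial_\xi^\alpha\partial_x^\beta\Im b|+|\partial_\xi^\alpha\partial_x^\beta\nabla_xb|\leq C_{\alpha\beta}\big(1+\la x\ra^{-1}\la\xi\ra^{p-1}\big)\la\xi\ra^{-|\alpha|}.
\end{equation}
\item[(iii)] $\Im a\leq0$ and, for each $t\in I$,
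\begin{equation}\tag{N}\label{NT}
\begin{gathered}
\text{every ray along which $x(s)$ is bounded and $q=0$ for $s\geq0$}\\
\text{satisfies }\inf\nolimits_{s\geq0}|\xi(s)|=0.
\end{gathered}
\end{equation}
\end{itemize}
The implication {\rm(i)}$\Rightarrow${\rm(iii)} does not require \eqref{flat}.
\end{Th}

Condition \eqref{decay} holds for $\sum_{|\alpha|<p}b_\alpha D_x^\alpha$ if $\Im b_\alpha$ and all the derivatives $\partial^\beta_xb_\alpha$, $\beta\neq0$, are $O(\la x\ra^{-|\alpha|/(p-1)})$. These are the decay rates of $\Im b_\alpha$ used on the line in \cite{ABZ1}. By \cite{ABZ}, the rate for $|\alpha|=p-1$ cannot be lowered in general.

Smaller classes of lower order terms already force the conditions:

\begin{Th}\label{th3}
The ``only if'' part of Theorem \ref{th1} and the implication {\rm(i)}$\Rightarrow${\rm(iii)} of Theorem \ref{th2} remain true if only symbols $b\in\cL\cap C^\infty(I\times\R^{2n})$ are admitted. If, for each $t\in I$,
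\begin{equation}\label{hess}
\inf_{x\in\R^n,\ |\xi|=1}\big(|\det\nabla^2_\xi\Re a|+|\Im a|\big)>0,
\end{equation}
they also remain true if only differential operators $b^w$, $b\in\cL$, are admitted.
\end{Th}

\begin{Cor}\label{cor}
Let $(g^{jl})$ be a real symmetric matrix of any signature, with entries in $C^2(I;\B^\infty)$ satisfying the first line of \eqref{flat}, and with $|\det(g^{jl})|\geq c>0$. The Cauchy problem for
\[
D_t+\sum g^{jl}(t,x)D_{x_j}D_{x_l}+\sum b_j(t,x)D_{x_j}+b_0(t,x)
\]
is well-posed in $H^\infty$ for all coefficients with $\la x\ra b_1,\dots,\la x\ra b_n,b_0\in L^\infty_{\rm loc}(I;\B^\infty)$ if and only if, for each $t$, no ray has $x(s)$ bounded for $s\geq0$.
\end{Cor}

\begin{Rem}
For even $p$, condition \eqref{NT} says that there is no ray at all with $x(s)$ bounded and $q=0$ for $s\geq0$ (Lemma \ref{measures}). For odd $p$, trapped rays are allowed if they lose frequency. For example, let $n=1$ and $a=a_p(t,x)\xi^p$, with $\Im a\leq0$. A bounded undamped ray converges to a zero of $a_p$, and $k=-(\xi/|\xi|)^{p+1}\partial_x\Re a_p$. So \eqref{NT} means that $a_p$ has no zeros if $p$ is even, and that $\partial_xa_p>0$ at the zeros of $a_p$ if $p$ is odd (compare \cite{CG}).
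\end{Rem}

\begin{Rem}
The terms $b$ which we construct oscillate more and more rapidly as $t$ approaches a time at which \eqref{G} or \eqref{NT} fails. In the differential case their coefficients are bounded, and smooth except at that time. We do not claim that $b$ can be chosen independent of $t$. Nor do we decide the well-posedness for an individual $b$ when the conditions fail.
\end{Rem}

\section{Plan of the proof and auxiliary tools}\label{sec2}

Most of the work concerns necessity, which we prove by contradiction. We choose an undamped ray which is typical for an invariant measure, and follow a packet of frequency $\lambda$ along it for $m=L\log\lambda$ steps, with $L$ arbitrarily large. At each step we place two lower order terms, localized near the ray and multiplied by complex parameters. In the Taylor expansion of the solution with respect to these parameters, the coefficient of their product describes a wave which has been cut off at every step. Up to a negligible error, a matrix element of this coefficient is an explicit integral $\sigma_m$.

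Section \ref{sec3} shows that $|\sigma_m|\geq e^{-C_0m}$, with $C_0$ independent of $L$. Section \ref{sec4} shows, by Cauchy's inequalities, that well-posedness gives $|\sigma_m|\leq CR^{-2m}\lambda^{\nu}$ for every $R$, with $\nu$ depending on $R$ but not on $L$. The two estimates are incompatible. Sufficiency is proved in Section \ref{sec5}. Some general tools are placed in the Appendix.

Cutting a wave at each step, in order to follow it for a large multiple of the logarithmic time, is an idea of Anantharaman \cite{An} and of Nonnenmacher and Zworski \cite{NZ}, who obtain upper bounds for hyperbolic flows; see also \cite{Tab} for coherent states near normally hyperbolic sets. Here we need a lower bound for an arbitrary flow, and the cut-offs must be produced by a bounded family of lower order terms.

In this section and the next one we assume $\Im a\leq0$. We fix $t_*\in I$, and all rays are those of $a(t_*,\cdot,\cdot)$.

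\subsection{Invariant measures}
By homogeneity, the rays define a flow on $\R^n\times S^{n-1}$. We compactify this space. Let $\mathcal H$ be the closure in $C^\infty(\R^{2n})$ of the set of translates $a(t_*,x+\cdot,\cdot)$, $x\in\R^n$. Then $\Omega=\mathcal H\times S^{n-1}$ is compact and metrizable. For $\omega=(\fa,\xi)\in\Omega$, let $(x(s),\xi(s))$ be the ray of $\fa$ issuing from $(0,\xi)$, and set
\[
\psi_s\omega=\big(\fa(x(s)+\cdot,\cdot),\ \xi(s)/|\xi(s)|\big).
\]
This is a continuous flow on $\Omega$, and the map $(x,\xi)\mapsto(a(t_*,x+\cdot,\cdot),\xi)$ intertwines the two flows. The values of $q$ and $k$, computed for $\fa$ at $(0,\xi)$, are continuous functions on $\Omega$, and $q\geq0$. On either space, we call a compactly supported invariant probability measure $\mu$ \emph{trapping} if
\[
\int q\,d\mu=0,\qquad\int k\,d\mu\geq0.
\]

\begin{Lemma}\label{measures}
{\rm(i)} Condition \eqref{NT} fails at $t_*$ if and only if there is a trapping measure on $\R^n\times S^{n-1}$. For even $p$, this happens as soon as some ray has $x(s)$ bounded and $q=0$ for $s\geq0$.

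{\rm(ii)} If \eqref{G} fails at $t_*$, there is a trapping measure on $\Omega$.
\end{Lemma}

\begin{proof}
Weak limits of averages over longer and longer pieces of rays are invariant. Since $\int_0^Sk\,ds=\log(|\xi(S)|/|\xi(0)|)$, a ray violating \eqref{NT} gives a trapping measure in this way.

Conversely, assume \eqref{NT}, and let $\mu$ be compactly supported and invariant with $\int q\,d\mu=0$. A ray issuing from $\supp\mu$ stays there, so $\int_0^Sk\,ds<-1$ for some $S>0$. By compactness, finitely many values of $S$ serve for all of $\supp\mu$. Concatenating, we get $\int_0^Sk\,ds\leq C-cS$ on $\supp\mu$ for all $S>0$, with $c>0$. Hence $\int k\,d\mu<0$.

If $p$ is even and $(x(s),\xi(s))$ is a ray, so is $(x(-s),-\xi(-s))$. Moreover $q$ is even and $k$ is odd in $\xi$. Therefore, if $\mu$ is invariant and $\int q\,d\mu=0$, either $\mu$ or its image under $\xi\mapsto-\xi$ is trapping. This completes (i). It also gives (ii) for even $p$, on averaging over rays with $\int_0^Sq\,ds\leq1$ and $S\to\infty$.

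If $p$ is odd, $\Im a\leq0$ forces $q=0$. The symbol $a(t_*,\cdot,\cdot)$ is constant on rays, so $\inf|\xi(s)|>0$ on any ray where it is not zero. If it vanishes identically, the same holds on every ray. Averaging over such a ray gives (ii).
\end{proof}

A trapping measure on $\R^n\times S^{n-1}$ induces one on $\Omega$; we refer to this as the \emph{compact case}. From now until the end of the proof of Proposition \ref{main}, a trapping measure on $\Omega$ is given, and $K$ is its support. Thus $K$ is invariant and $q=0$ on $K$.

\subsection{High frequency scales along a ray}
Let $\omega=(\fa,\xi)\in K$ and $z_\omega=(0,\xi)$. Denote by $\Phi^\omega_\tau$ the Hamilton flow of $\Re\fa$, and put
\[
z_\omega(\tau)=(x_\omega(\tau),\xi_\omega(\tau))=\Phi^\omega_\tau z_\omega .
\]
The piece $0\leq s\leq1$ of the ray is covered for $0\leq\tau\leq\theta(\omega)$. The functions $\theta$ and $\varrho(\omega)=|\xi_\omega(\theta(\omega))|$ are positive and continuous on $K$. There is $\epsilon_0\in(0,1]$ such that $\Phi^\omega_\tau$ is defined on $|z-z_\omega|\leq\epsilon_0$ for these $\tau$, with uniformly bounded derivatives. Set $\psi=\psi_1$ and
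\[
F_\omega(z)=\big(x'-x_\omega(\theta),\,\xi'/\varrho\big),\quad\text{where }(x',\xi')=\Phi^\omega_\theta z,
\qquad A(\omega)=\varrho^{1/2}\,dF_\omega(z_\omega).
\]
Then $F_\omega(z_\omega)=z_{\psi\omega}$, and $A:K\to GL(2n,\R)$ is continuous.

We have $\log\varrho=\int_0^1k\circ\psi_s\,ds$. Passing to an ergodic component, we obtain a measure $\mu$ on $K$, ergodic for $\psi$, with $\int\log\varrho\,d\mu\geq0$. For $\omega_0\in K$, to be chosen, write $\omega_j=\psi^j\omega_0=(\fa_j,\xi_j)$. An index $j$ on $\theta,\varrho,z,F,A$, and so on, means evaluation at $\omega_j$. For $\Theta\in L^1(\mu)$ and almost every $\omega_0$, Birkhoff's theorem gives
\begin{equation}\label{birk}
\sum_{i<j}\Theta(\omega_i)=j\int\Theta\,d\mu+o(m),\qquad\Theta(\omega_j)=o(m),
\end{equation}
as $m\to\infty$, uniformly for $0\leq j\leq m$.

Given $L\geq1$ and $m\in\N$, define
\begin{gather*}
\lambda=e^{m/L},\qquad\Delta=\lambda^{1/(40n)},\qquad h_0=\lambda^{-1},\qquad h_{j+1}=h_j/\varrho_j,\\
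t_m=t_*-h_m^{p-1},\qquad t_{j+1}-t_j=\theta_jh_j^{p-1}.
\end{gather*}
Unless we say otherwise, $L$ is fixed, $m$ is large depending on $L$, and estimates are uniform in $j\leq m$. Note that $e^{o(m)}=\lambda^{o(1)}$. A quantity is \emph{negligible} if it is $O(e^{-Nm})$ for every $N$, or equivalently $O(\lambda^{-N})$ for every $N$.

By \eqref{birk} with $\Theta=\log\varrho$, we have $h_i\leq h_je^{o(m)}$ for $j\leq i\leq m$. Consequently
\begin{equation}\label{scales}
e^{-Cm}\leq h_j\leq\lambda^{-1}e^{o(m)},\qquad 0<t_*-t_j\leq h_je^{o(m)}.
\end{equation}
On the scale of a wave packet, the map $F_j$ becomes
\begin{equation}\label{fj}
f_j(Z)=h_{j+1}^{-1/2}\big(F_j(z_j+h_j^{1/2}Z)-z_{j+1}\big)=A_jZ+O(h_j^{1/2}|Z|^2),\qquad h_j^{1/2}|Z|\leq\epsilon_0.
\end{equation}

The next lemma is the key to the estimate from below. It provides a tube around the ray which is not too thin on average, and in which an approximate orbit cannot leave the ray and come back.

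\begin{Lemma}\label{tube}
Let $0<r_*\leq\epsilon_0$. There is a measurable function $r:K\to(0,r_*]$, with $\log r\in L^1(\mu)$, such that the following holds for all $\omega_0$ in a set of positive measure, every $L$, and large $m$. Let $Z_0,\dots,Z_m\in\R^{2n}$ satisfy $Z_0=0$, $|Z_m|\leq\Delta$, and one of the conditions
\begin{align}
&|Z_{j+1}-A_jZ_j|\leq\Delta &&(0\leq j<m),\label{chainA}\\
&h_j^{1/2}|Z_j|\leq r_j\ \text{ and }\ |Z_{j+1}-f_j(Z_j)|\leq\Delta &&(0\leq j<m).\label{chainB}
\end{align}
Then $|Z_j|\leq\Delta^2$ for all $j$.
\end{Lemma}

\begin{proof}
We use the splitting $Z=Z^++Z^-$, the norms $|\cdot|_\omega$, the number $\kappa$ and the function $\ell$ of Theorem \ref{pesin}. Put $\epsilon_1=(e^{2\kappa}-e^\kappa)/4<1$. Choose $\ell_*$ so that $K_0=\{\ell\leq\ell_*\}$ has positive measure, and let $N(\omega)$ be the first return time to $K_0$. Let $C_1\geq1$ be a Lipschitz constant for the maps $F_\omega$. As in Ma\~n\'e \cite{Ma}, set
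\[
r=\epsilon_2(8C_1)^{-N}\ \text{ on }K_0,\qquad r=r_*\ \text{ elsewhere},
\]
with $\epsilon_2\leq r_*$ small. Kac's formula $\int_{K_0}N\,d\mu=1$ gives $\log r\in L^1$. We take a typical $\omega_0\in K_0$; then $r_j\geq e^{-o(m)}$ by \eqref{birk}.

Let $Y_j=Z_{j+1}-A_jZ_j$. By \eqref{fj}, $|Y_j|\leq C\delta_j|Z_j|+\Delta$, where $\delta_j=0$ under \eqref{chainA} and $\delta_j=h_j^{1/2}|Z_j|$ under \eqref{chainB}. In the second case
\[
\delta_{j+1}\leq C_1\delta_j+h_{j+1}^{1/2}\Delta\leq C_1\delta_j+\min_{i\leq m}r_i .
\]
If $i$ is the last index $\leq j$ with $\omega_i\in K_0$, it follows that $\delta_j\leq(2C_1)^{j-i}r_i$. Also $\ell_j\ell_{j+1}\leq4^{j+1-i}\ell_*^2$ and $j+1-i\leq N(\omega_i)$. Hence $C\delta_j\ell_j\ell_{j+1}\leq C\epsilon_2\ell_*^2\leq\epsilon_1$, if $\epsilon_2$ is small enough. Put $u_j=|Z_j^+|_{\omega_j}$, $v_j=|Z_j^-|_{\omega_j}$ and $\Delta'=\Delta\max_{j\leq m}\ell_j$. In both cases we have shown that
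\[
|Y_j|_{\omega_{j+1}}\leq\epsilon_1\max(u_j,v_j)+\Delta'.
\]

If $u_j\geq\max(v_j,\Delta'/\epsilon_1)$ for some $j<m$, then
\[
u_{j+1}\geq(e^{2\kappa}-2\epsilon_1)u_j=(e^\kappa+2\epsilon_1)u_j\geq\max(v_{j+1},u_j).
\]
The same inequality then persists up to $j=m$, where it is false because $u_m\leq\Delta'$. So $u_j\leq v_j+\Delta'/\epsilon_1$ for all $j$.

Finally, suppose that $|Z_i|\leq\Delta^2$ for $i<j$. For these $i$ we have $|Y_i|\leq Ch_i^{1/2}\Delta^4+\Delta\leq2\Delta$. From $Z_j^-=\sum_{i<j}A_{j-1}\cdots A_{i+1}Y_i^-$ and \eqref{subexp} we get $v_j\leq e^{o(m)}\Delta$. Therefore $|Z_j|\leq e^{o(m)}\Delta\leq\Delta^2$, and the lemma follows by induction.
\end{proof}

\subsection{Localizing symbols}
Take $\tau_0>0$ with $4\tau_0<\min_K\theta$. Let $\chi_1\in C_0^\infty((\tau_0,2\tau_0))$ and $\chi_2\in C_0^\infty((3\tau_0,4\tau_0))$ have integral $1$, and let $\phi\in C_0^\infty((-1,1))$ be equal to $1$ near $0$. For $i=1,2$ and $z=(x,\xi)$ we use the symbols
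\begin{equation}\label{typeI}
\beta_{j,i}(\tau,z)=c_j\chi_i(\tau)\,\phi\Big(\frac{C_2|z-z_j(\tau)|}{r_j}\Big).
\end{equation}
When \eqref{hess} holds and we want differential operators, we use instead
\begin{equation}\label{typeII}
\beta_{j,i}(\tau,z)=c_j\chi_i(\tau)\,\phi\Big(\frac{C_2|x-x_j(\tau)|}{r_j}\Big)\Big(\frac{\xi\cdot\xi_j(\tau)}{|\xi_j(\tau)|^2}\Big)^{p-1}.
\end{equation}
We choose $\tau_0$, $\epsilon_0$ and $C_2\geq1$, independently of the $r_j$, so that:
\begin{equation}\label{gate}
\begin{gathered}
\text{if $r_j\leq|z-z_j|\leq\epsilon_0$, $\tau_1\in\supp\chi_1$ and $\tau_2\in\supp\chi_2$, then for $i=1$ or $i=2$}\\
\text{$\beta_{j,i}(\tau_i,\cdot)$ vanishes on the ball of radius $r_j/C_2$ about $\Phi^{\omega_j}_{\tau_i}z$.}
\end{gathered}
\end{equation}
For \eqref{typeI} this is possible because the maps $\Phi^\omega_\tau$ are uniformly bi-Lipschitz. For \eqref{typeII} we need the same property for the map which sends $z$ to the pair of $x$-components of $\Phi^\omega_{\tau_1}z$ and $\Phi^\omega_{\tau_2}z$. In terms of the variation $(\delta x,\delta\xi)$ at time $\tau_1$, its differential at $z_\omega$ is block triangular, with diagonal blocks
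\[
\mathrm{Id}\qquad\text{and}\qquad(\tau_2-\tau_1)\nabla_\xi^2\Re\fa(z_\omega(\tau_1))+O(\tau_0^2).
\]
By \eqref{hess}, and since $q=0$ on $K$, these blocks are uniformly invertible for a small fixed $\tau_0$. It remains to decrease $\epsilon_0$.

Next we fix $r_*\leq\epsilon_0$ so small that $2r_*\leq\min|\xi_\omega(\tau)|$ and $|F_\omega(z)-z_{\psi\omega}|\leq\epsilon_0/2$ for $|z-z_\omega|\leq r_*$. We take $r$ from Lemma \ref{tube}. As $\log r\in L^1$, the lemma of de la Vall\'ee Poussin gives $\Psi\geq0$ with $\Psi(y)/y\to\infty$ as $y\to\infty$ and $\Psi(\log(1/r))\in L^1$. We set $c_j=\exp(-\Psi(\log(1/r_j)))$. Then $c_j\leq C_Nr_j^N$ for every $N$, whence
\begin{equation}\label{betabound}
|\partial_z^\alpha\beta_{j,i}(\tau,z)|\leq C_\alpha\la\xi\ra^{p-1},\qquad\beta_{j,i}(\tau,z_j(\tau))=c_j\chi_i(\tau).
\end{equation}
We now fix $\omega_0$ once and for all, so that \eqref{scales} and Lemma \ref{tube} hold and, by \eqref{birk},
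\begin{equation}\label{cost}
e^{-o(m)}\leq r_j,c_j\leq1,\qquad c_0c_1\cdots c_{m-1}\geq e^{-Cm}.
\end{equation}
None of these choices depends on $L$.

We must also pass from the limit symbol $\fa_0$ back to $a$. For each $m$, choose $\bar x_0$ so that $a(t_*,\bar x_0+\cdot,\cdot)-\fa_0$ has norm at most $e^{-m^2}$ in $C^2(\{|z|\leq m^2\})$. Put $\bar x_{j+1}=\bar x_j+x_j(\theta_j)$. In the compact case we take $(\bar x_0,\xi_0)$ in the support of the original measure, with $a(t_*,\bar x_0+\cdot,\cdot)=\fa_0$; then all the $\bar x_j$ lie in a fixed compact set. Let
\[
\tilde a_j(\tau,x,\xi)=a(t_j+h_j^{p-1}\tau,\ \bar x_j+x,\ \xi),\qquad0\leq\tau\leq\theta_j.
\]
Then, with the $C^2$ norm taken on any fixed ball,
\begin{equation}\label{close}
\|\tilde a_j(\tau,\cdot)-\fa_j\|_{C^2}\leq h_je^{o(m)},\qquad|\Im\tilde a_j(\tau,z_j(\tau))|\leq h_j^2e^{o(m)}.
\end{equation}
The first estimate follows from \eqref{scales}. For the second, use also that $\Im\fa_j(z_j(\tau))=0$, and that a nonnegative $C^2$ function of $t$ satisfies $y(t_*-\delta)\leq y(t_*-\delta)+y(t_*+\delta)\leq2y(t_*)+C\delta^2$.

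\subsection{Estimates for one step}
For $Z=(y_0,\eta_0)\in\R^{2n}$ let
\[
T_Zw(y)=e^{i\eta_0\cdot(y-y_0/2)}w(y-y_0),\qquad\varphi(y)=\pi^{-n/4}e^{-|y|^2/2},\qquad\varphi_Z=T_Z\varphi .
\]
We write $dZ$ for Lebesgue measure divided by $(2\pi)^n$, so that $w=\int\la w,\varphi_Z\ra\varphi_Z\,dZ$. The notation $w=O_Z(\delta)$ means that $\delta^{-1}T_{-Z}w$ stays in a bounded subset of the Schwartz space $\mathcal S$. It implies $|\la w,\varphi_{Z'}\ra|\leq C_N\delta\la Z'-Z\ra^{-N}$ for all $N$. By the continuity of Weyl operators on $\mathcal S$, for each fixed $l$,
\begin{equation}\label{action}
|\partial^\alpha c(Z')|\leq C_\alpha\delta\la Z'-Z\ra^l\ \text{ for all }\alpha,\quad w=O_Z(1)\quad\Longrightarrow\quad c^ww=O_Z(\delta).
\end{equation}
If in addition $c=0$ for $|Z'-Z|\leq R$, we may increase $l$ and obtain $c^ww=O_Z(\delta R^{-N})$ for all $N$.

The unitary operator
\[
\cT_jw(x)=h_j^{-n/4}e^{i\xi_j\cdot(x-\bar x_j)/h_j}\,w\big(h_j^{-1/2}(x-\bar x_j)\big)
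\]
and the change of variable $t=t_j+h_j^{p-1}\tau$ transform $P_0=D_t+a^w$ as follows:
\begin{equation}\label{conj}
\cT_j^{-1}P_0\cT_j=h_j^{1-p}\Big(D_\tau+h_j^{-1}\tilde a_j(\tau,z_j+h_j^{1/2}\,\cdot\,)^w\Big).
\end{equation}
Take $0\leq\chi_0\in C_0^\infty(\R^{2n})$ equal to $1$ within distance $1$ of all the points $\Phi^\omega_\tau z$ with $\omega\in K$, $|z-z_\omega|\leq\epsilon_0$ and $0\leq\tau\leq\theta(\omega)$. Put
\[
H_j(\tau,Z')=h_j^{-1}(\chi_0\tilde a_j)(\tau,z_j+h_j^{1/2}Z'),\qquad B_{j,i}(\tau,Z')=\beta_{j,i}(\tau,z_j+h_j^{1/2}Z').
\]
Since $H_j^w$ maps $L^2$ into $\mathcal S$, the system
\begin{equation}\label{system}
\begin{cases}
(D_\tau+H_j^w)w_0=0, & w_0(0)=\varphi_Z,\\
(D_\tau+H_j^w)w_i=-B_{j,i}^ww_{i-1}, & w_i(0)=0\qquad(i=1,2)
\end{cases}
\end{equation}
has a unique solution in $C^1([0,\theta_j];\mathcal S)$. For $h_j^{1/2}|Z|\leq\epsilon_0$ define
\[
\cK_j(Z',Z)=\la\cT_{j+1}^{-1}\cT_jw_2(\theta_j),\varphi_{Z'}\ra .
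\]

We compare this kernel with a quadratic model. Let $Q_j(\tau,Y)=\frac12\fa_j''(z_j(\tau))Y\cdot Y$. The function $\Im\fa_j\leq0$ vanishes at $z_j(\tau)$, so its gradient vanishes there and $\Im Q_j\leq0$. Let $V_j(\tau)$ be the propagator of $D_\tau+Q_j^w$ (see Lemma \ref{gauss}), and set
\[
\mathcal D_jw(y)=\varrho_j^{-n/4}w(\varrho_j^{-1/2}y),\qquad\cM_j=\mathcal D_jV_j(\theta_j),\qquad M_j(Z',Z)=\la\cM_j\varphi_Z,\varphi_{Z'}\ra .
\]

\begin{Lemma}\label{step}
For every $N$ the following estimates hold.
\begin{itemize}
\item[(i)] $|\cK_j(Z',Z)|\leq C_N\la Z'-f_j(Z)\ra^{-N}$. If $r_j\leq h_j^{1/2}|Z|\leq\epsilon_0$, one may replace $C_N$ by $C_N\lambda^{-N}$.
\item[(ii)] $|M_j(Z',Z)|\leq C_N\la Z'-A_jZ\ra^{-N}$ for all $Z,Z'$.
\item[(iii)] There are numbers $\alpha_j$, with $|\alpha_j|=c_j^2$, such that
\[
|\alpha_j^{-1}\cK_j(Z',Z)-M_j(Z',Z)|\leq\lambda^{-1/2}\Delta^6e^{o(m)}\qquad\text{for }|Z|\leq\Delta^2.
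\]
\end{itemize}
\end{Lemma}

\begin{proof}
Write $h=h_j$, $\Phi_\tau=\Phi_\tau^{\omega_j}$, and
\[
Z(\tau)=h^{-1/2}\big(\Phi_\tau(z_j+h^{1/2}Z)-z_j\big),\qquad Z^0(\tau)=h^{-1/2}(z_j(\tau)-z_j).
\]
From the definitions, $\cT_{j+1}^{-1}\cT_jT_{Z^0(\theta_j)}$ is $\mathcal D_j$ times a constant of modulus one. Hence $\cT_{j+1}^{-1}\cT_j$ maps $O_{Z(\theta_j)}(\delta)$ to $O_{f_j(Z)}(\delta)$.

The derivatives of $H_j$ of order at least two are uniformly bounded, and $\Im H_j\leq0$. By \eqref{close}, the velocity of $Z(\tau)$ differs from the Hamilton field of $\Re H_j$ by at most $h^{1/2}e^{o(m)}\leq1$. So, by Lemma \ref{moments}, the propagator $U(\tau,\tau')$ of $D_\tau+H_j^w$ maps $O_{Z(\tau')}(\delta)$ to $O_{Z(\tau)}(\delta)$ for $\tau'\leq\tau$. Now
\begin{equation}\label{duhamel}
w_2(\theta_j)=-\iint U(\theta_j,\tau_2)B^w_{j,2}(\tau_2)U(\tau_2,\tau_1)B^w_{j,1}(\tau_1)U(\tau_1,0)\varphi_Z\,d\tau_1d\tau_2 .
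\end{equation}
By \eqref{betabound} and \eqref{action} this is $O_{Z(\theta_j)}(1)$. If $h^{1/2}|Z|\geq r_j$, then by \eqref{gate} one of the two symbols $B_{j,i}(\tau_i)$ vanishes within distance $r_jh^{-1/2}/C_2\geq\lambda^{1/3}$ of $Z(\tau_i)$. The integrand is then $O_{Z(\theta_j)}(\lambda^{-N})$. This proves (i).

Lemma \ref{moments}, applied to $Q_j$, gives $V_j(\tau)\varphi_Z=O_{d\Phi_\tau(z_j)Z}(1)$. This proves (ii).

Let now $|Z|\leq\Delta^2$, so that $|Z(\tau)-Z^0(\tau)|\leq C\Delta^2$. By \eqref{betabound}, the symbol $B_{j,i}(\tau,Z')-c_j\chi_i(\tau)$ and its derivatives are $O(h^{1/2}\Delta^2\la Z'-Z(\tau)\ra^p)$. So \eqref{duhamel} gives
\begin{equation}\label{w2w0}
\|w_2(\theta_j)+c_j^2w_0(\theta_j)\|\leq Ch^{1/2}\Delta^2 .
\end{equation}
By Taylor's formula and \eqref{close},
\[
H_j(\tau,Z^0(\tau)+Y)=h^{-1}\Re\tilde a_j(\tau,z_j(\tau))+h^{-1/2}\nabla\Re\fa_j(z_j(\tau))\cdot Y+Q_j(\tau,Y)+\mathcal E(\tau,Y),
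\]
where $|\partial_Y^\alpha\mathcal E|\leq C_\alpha h^{1/2}e^{o(m)}\la Y\ra^3$. The Hamilton field of the linear term is the velocity of $Z^0$. Therefore, for a real function $\vartheta(\tau)$ which is independent of $Z$ and vanishes at $0$, conjugation by $e^{i\vartheta}T_{Z^0}$ turns $D_\tau+H_j^w$ into $D_\tau+Q_j^w+\mathcal E^w$. By \eqref{action}, $\|\mathcal E^wV_j(\tau)\varphi_Z\|\leq h^{1/2}\Delta^6e^{o(m)}$. The case $N=0$ of Lemma \ref{moments} now gives
\[
\|w_0(\tau)-e^{i\vartheta(\tau)}T_{Z^0(\tau)}V_j(\tau)\varphi_Z\|\leq h^{1/2}\Delta^6e^{o(m)}.
\]
Together with \eqref{w2w0}, \eqref{scales} and \eqref{cost}, this proves (iii).
\end{proof}

Let $\Gamma$ be the set of chains $(Z_1,\dots,Z_m)$ which satisfy \eqref{chainB} and $|Z_m|\leq\Delta$, where always $Z_0=0$. The quantity to be estimated from both sides is
\begin{equation}\label{sigma}
\sigma_m=\int_\Gamma\la\varphi_{Z_m},\varphi\ra\prod_{j=0}^{m-1}\cK_j(Z_{j+1},Z_j)\,dZ_1\cdots dZ_m .
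\end{equation}

\section{The estimate from below}\label{sec3}

\begin{Prop}\label{below}
There is $C_0>0$, independent of $L$, such that $|\sigma_m|\geq e^{-C_0m}$ for every $L\geq1$ and all large $m$.
\end{Prop}

\begin{proof}
Let $\mathbb B=\{|Z|\leq\Delta^2\}$. Put $E_j=\alpha_j^{-1}\cK_j-M_j$ on $\mathbb B\times\mathbb B$, and $E_j=0$ elsewhere. On $\mathbb B$ we have $h_j^{1/2}|Z|\leq r_j$ and $|f_j(Z)-A_jZ|\leq1$. So Lemma \ref{step} gives, for all $Z,Z'$,
\begin{equation}\label{hybrid}
|(M_j+E_j)(Z',Z)|\leq C_Nc_j^{-2}\la Z'-A_jZ\ra^{-N}.
\end{equation}
We claim that, up to a negligible error, $\sigma_m=\alpha_0\cdots\alpha_{m-1}\sigma_m'$, where
\[
\sigma_m'=\int_{\R^{2nm}}\la\varphi_{Z_m},\varphi\ra\prod_{j=0}^{m-1}(M_j+E_j)(Z_{j+1},Z_j)\,dZ_1\cdots dZ_m .
\]

By Lemma \ref{tube}, $\Gamma\subseteq\mathbb B^m$. A chain in $\mathbb B^m\setminus\Gamma$ has $|Z_m|>\Delta$, or $|Z_{j+1}-f_j(Z_j)|>\Delta$ for some $j$. We estimate the corresponding factor with a large exponent, and all the other factors with the exponent $2n+1$. These chains then contribute at most $C_N(m+1)e^{Cm}\Delta^{-N}$, with $C$ independent of $N$, which is negligible. So we may integrate over $\mathbb B^m$ in \eqref{sigma}.

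Again by Lemma \ref{tube}, a chain outside $\mathbb B^m$ has $|Z_m|>\Delta$, or $|Z_{j+1}-A_jZ_j|>\Delta$ for some $j$. By \eqref{hybrid} and \eqref{cost}, the same argument allows us to integrate over $\mathbb B^m$ in $\sigma_m'$. On $\mathbb B^m$ the two integrands differ by the factor $\alpha_0\cdots\alpha_{m-1}$. This proves the claim.

For $0\leq i\leq j\leq m$ let
\[
\gamma_{i,j}=|\la\cM_{j-1}\cdots\cM_i\varphi,\varphi\ra|,\qquad\gamma_{i,i}=1.
\]
Lemma \ref{gauss} and the compactness of $K$ give, for $i\leq j\leq l$,
\begin{equation}\label{super}
|\la\cM_{j-1}\cdots\cM_i\varphi_Z,\varphi_{Z'}\ra|\leq\gamma_{i,j},\qquad
\gamma_{i,l}\geq2^{-n/2}\gamma_{i,j}\gamma_{j,l},\qquad\gamma_{j,j+1}\geq\gamma_*>0.
\end{equation}
Expand the product in $\sigma'_m$. Integration over intermediate variables composes the operators $\cM_j$. Thus the term with no factor $E_j$ has modulus $\gamma_{0,m}$.

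Consider the term with factors $E_{j_1},\dots,E_{j_l}$, where $j_1<\dots<j_l$. After integrating the variables which do not occur in these factors, we are left with at most $2l$ variables. Each ranges over $\mathbb B$, whose volume is $C\Delta^{4n}$. By Lemma \ref{step}(iii) and \eqref{super}, the modulus of this term is at most
\[
\big(\lambda^{-1/2}\Delta^{6+8n}e^{o(m)}\big)^l\,\gamma_{0,j_1}\gamma_{j_1+1,j_2}\cdots\gamma_{j_l+1,m}
\leq\big(2^n\gamma_*^{-1}\lambda^{-1/2}\Delta^{6+8n}e^{o(m)}\big)^l\,\gamma_{0,m}.
\]
Since $\Delta^{6+8n}\leq\lambda^{7/20}$, this is at most $\lambda^{-l/10}\gamma_{0,m}$. The sum of all the terms with $l\geq1$ is therefore bounded by
\[
\big((1+\lambda^{-1/10})^m-1\big)\gamma_{0,m}\leq\tfrac12\gamma_{0,m}.
\]
Hence $|\sigma_m'|\geq\frac12\gamma_{0,m}\geq\frac12(2^{-n/2}\gamma_*)^m$. By \eqref{cost}, $|\alpha_0\cdots\alpha_{m-1}|\geq e^{-2Cm}$. Neither $\gamma_*$ nor this constant $C$ depends on $L$.
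\end{proof}

\section{The estimate from above and the necessary conditions}\label{sec4}

Suppose that \eqref{CP} is well-posed for some $b\in\cL$, and let $J\subset I$ be a compact interval. For every $\nu$ there are $\nu'$ and $C$ such that
\begin{equation}\label{apriori}
\sup_{[t',t'']}\|u\|_\nu\leq C\Big(\|u(t')\|_{\nu'}+\mathop{\rm ess\,sup}_{[t',t'']}\|P_bu\|_{\nu'}\Big)
\end{equation}
for all $[t',t'']\subseteq J$ and all $u\in C([t',t''];H^\infty)$ with $P_bu\in L^\infty([t',t''];H^\infty)$. For $[t',t'']=J$ this is the closed graph theorem. In general, extend $u$ to the left by the constant $u(t')$, and to the right by a solution of $P_bu=0$.

We first recall why $\Im a\leq0$ is necessary (cf.\ \cite{M}).

\begin{Lemma}\label{LM}
If \eqref{CP} is well-posed for $b=0$, then $\Im a\leq0$.
\end{Lemma}

\begin{proof}
Otherwise $\Im a(t,x,\xi')\geq c>0$ for some $\xi'$, for $t$ near some $t'$, and for $x$ in the support of some $v_0\in C_0^\infty\setminus\{0\}$. Let $\lambda\to\infty$ and $\tau=\lambda^p(t-t')\in[0,M\log\lambda]$. Conjugation by $e^{i\lambda x\cdot\xi'}$ turns $\lambda^{-p}P_0$ into $D_\tau+a(t,x,\xi')+\lambda^{-1}\mathcal A$, where $\mathcal A$ is a differential operator with coefficients bounded in $\B^\infty$. Put $\Theta=\int_0^\tau a(t,x,\xi')\,d\tau$ and
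\[
u=e^{i\lambda x\cdot\xi'-i\Theta}\sum_{l<N}\lambda^{-l}v_l,\qquad D_\tau v_l=-e^{i\Theta}\mathcal Ae^{-i\Theta}v_{l-1},\quad v_l|_{\tau=0}=0\quad(l\geq1).
\]
Each $x$-derivative of $v_l$ is bounded by a power of $\log\lambda$. Hence $\|u\|\geq c'\lambda^{cM}$ at the final time, whereas $\|u(t')\|_{\nu'}\leq C\lambda^{\nu'}$ and $\|P_0u\|_{\nu'}\leq\lambda^{CM+\nu'+p+1-N}$, with $C$ independent of $N$. Taking first $M$ and then $N$ large, we contradict \eqref{apriori}.
\end{proof}

We return to the setting of Section \ref{sec2}. For $\zeta=(\zeta_{j,i})\in\mathbb C^{2m}$ write $|\zeta|=\max|\zeta_{j,i}|$, and define
\[
b_{j,i}(t,x,\xi)=h_j^{1-p}\beta_{j,i}\big(h_j^{1-p}(t-t_j),\ x-\bar x_j,\ h_j\xi\big),\qquad
b_\zeta=\sum_{j=0}^{m-1}\sum_{i=1}^2\zeta_{j,i}b_{j,i}.
\]
We consider only pairs $(L,m)$ with $t_*-t_0\leq\delta_0$. Here $\delta_0$ is so small that $[t_*-\delta_0,t_*]\subset I$ and, because $h_j^{p-1}\leq C(t_*-t_0)$, that all $h_j\leq1$. For fixed $L$ this includes all large $m$, by \eqref{scales}. The $b_{j,i}$ have disjoint supports in $t$. By \eqref{betabound} they are bounded in $S^{p-1}$, uniformly in all the parameters. Indeed, in the case \eqref{typeI} they are supported where $|\xi|$ is comparable with $h_j^{-1}$, and in the case \eqref{typeII} they are homogeneous polynomials of degree $p-1$ in $\xi$.

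Call \emph{test term} any $b_\zeta$, and any sum of a sequence of symbols $b_\zeta$, with $|\zeta|$ bounded, whose intervals $[t_0,t_m]$ are disjoint and tend to $t_*$. Test terms belong to $\cL$. In the case \eqref{typeI} they are $C^\infty$ in $(t,x,\xi)$, since the sum is finite on each bounded set of $\xi$. In the case \eqref{typeII} they are symbols of differential operators. In the compact case they vanish for $x$ outside a compact set.

\begin{Prop}\label{above}
Assume that \eqref{CP} is well-posed for every test term. Then for every $R\geq1$ there is $\nu\in\N$ such that, for every $L\geq1$,
\[
|\sigma_m|=O\big(R^{-2m}e^{\nu m/L}\big)\qquad\text{as }m\to\infty .
\]
\end{Prop}

\begin{proof}
\emph{Step 1: a uniform estimate.} There are $\nu\in\N$ and $\delta>0$ such that
\begin{equation}\label{unif}
\|u(t_m)\|\leq\nu\Big(\|u(t_j)\|_\nu+\mathop{\rm ess\,sup}_{[t_j,t_m]}\|P_{b_\zeta}u\|_\nu\Big)
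\end{equation}
for all pairs $(L,m)$ with $t_*-t_0\leq\delta$, all $|\zeta|\leq2R$, all $j<m$, and all $u$ as in \eqref{apriori}. If not, we could choose counterexamples for $\nu=1,2,\dots$ successively, with disjoint intervals $[t_0,t_m]$ tending to $t_*$. The sum $b$ of the corresponding symbols $b_\zeta$ would be a test term for which \eqref{apriori} fails.

\emph{Step 2: Cauchy's inequalities.} For $g\in H^\infty$, solve on $[t_j,t_{j+1}]$
\begin{equation}\label{true}
\begin{cases}
P_0v_0=0, & v_0(t_j)=g,\\
P_0v_i=-b^w_{j,i}v_{i-1}, & v_i(t_j)=0\qquad(i=1,2),
\end{cases}
\end{equation}
and put $G_jg=v_2(t_{j+1})$. This defines a continuous operator on $H^\infty$. We claim that
\begin{equation}\label{cauchy}
\|G_{m-1}\cdots G_jg\|\leq\nu R^{-2(m-j)}\|g\|_\nu .
\end{equation}

Let $u_\zeta$ solve $P_{b_\zeta}u_\zeta=0$, $u_\zeta(t_j)=g$. Given $\zeta'$ with $|\zeta'|<2R$, set $u^{(0)}=u_{\zeta'}$ and solve
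\[
P_{b_{\zeta'}}u^{(l)}=-b^w_{\zeta-\zeta'}u^{(l-1)},\qquad u^{(l)}(t_j)=0\qquad(l\geq1).
\]
Then $u^{(l)}$ is a homogeneous polynomial of degree $l$ in $\zeta-\zeta'$, and
\[
P_{b_\zeta}\Big(u_\zeta-\sum_{l\leq N}u^{(l)}\Big)=-b^w_{\zeta-\zeta'}u^{(N)}.
\]
By \eqref{unif}, the map $\zeta\mapsto u_\zeta(t_m)\in L^2$ is therefore holomorphic for $|\zeta|<2R$, it is bounded by $\nu\|g\|_\nu$, and its Taylor series at $\zeta'$ is $\sum u^{(l)}(t_m)$.

Take $\zeta'=0$. The coefficient of $\prod_{l=j}^{m-1}\zeta_{l,1}\zeta_{l,2}$ is a sum over the orders in which the operators $b^w_{l,i}$ are applied. By uniqueness, a solution with zero datum vanishes until its source starts to act. So only the chronological order contributes, and the coefficient is $G_{m-1}\cdots G_jg$. Cauchy's inequalities give \eqref{cauchy}.

\emph{Step 3: comparison with $\sigma_m$.} Let $h_j^{1/2}|Z|\leq\epsilon_0$, and let $w_0,w_1,w_2$ solve \eqref{system}. As in the proof of Lemma \ref{step}, $w_i(\tau)=O_{Z(\tau)}(1)$. The symbol in parentheses in \eqref{conj} agrees with $H_j$ within distance $h_j^{-1/2}$ of $Z(\tau)$. Also $\|\cT_jw\|_{\nu'}\leq Ch_j^{-\nu'}$ if $w=O_{Z(\tau)}(1)$. By the remark after \eqref{action}, the functions $\cT_jw_i$ therefore satisfy \eqref{true}, with $g=\cT_j\varphi_Z$, up to errors which are negligible in every Sobolev space. Three applications of \eqref{apriori} with $b=0$ show that $G_j\cT_j\varphi_Z-\cT_jw_2(\theta_j)$ is negligible in $H^\nu$.

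Let $\tilde\cK_j(Z',Z)$ be equal to $\cK_j(Z',Z)$ if $h_j^{1/2}|Z|\leq r_j$ and $|Z'-f_j(Z)|\leq\Delta$, and to $0$ otherwise. By Lemma \ref{step}(i), by \eqref{scales} and by the bound $\|\cT_{j+1}\varphi_{Z'}\|_\nu\leq Ch_{j+1}^{-\nu}\la Z'\ra^\nu$, we obtain
\[
G_j\cT_j\varphi_Z=\int\tilde\cK_j(Z',Z)\,\cT_{j+1}\varphi_{Z'}\,dZ'+(\text{negligible in }H^\nu),
\]
uniformly for $h_j^{1/2}|Z|\leq\epsilon_0$. Where $\tilde\cK_j\neq0$ we have $h_{j+1}^{1/2}|Z'|\leq\epsilon_0$, by the choice of $r_*$. So this formula can be iterated, starting from $Z_0=0$.

Since $\int|\tilde\cK_j|\,dZ'\leq C$, the error made at step $j$ is at most $C^m$ times a negligible quantity in $H^\nu$. By \eqref{cauchy}, its image under $G_{m-1}\cdots G_{j+1}$ is negligible in $L^2$. The chains with $|Z_m|>\Delta$ give a negligible contribution to the scalar product with $\cT_m\varphi$. Hence
\[
\sigma_m-\la G_{m-1}\cdots G_0\cT_0\varphi,\cT_m\varphi\ra
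\]
is negligible. The proposition follows from \eqref{cauchy} and $\|\cT_0\varphi\|_\nu\leq C\lambda^\nu=Ce^{\nu m/L}$.
\end{proof}

\begin{Prop}\label{main}
If $\Im a\leq0$ and there is a trapping measure at some $t_*\in I$, then \eqref{CP} fails to be well-posed in $H^\infty$ for some test term.
\end{Prop}

\begin{proof}
Otherwise apply Proposition \ref{above} with $R=e^{C_0+1}$, and then take $L=\nu$. Together with Proposition \ref{below} this gives
\[
e^{-C_0m}\leq|\sigma_m|\leq Ce^{-(2C_0+1)m}
\]
for all large $m$, which is impossible.
\end{proof}

\section{Energy estimates and proof of the main Theorems}\label{sec5}

We treat the two sufficiency statements together. We assume $\Im a\leq0$, fix $J=[T_0,T_1]\subset I$, and consider two cases:
\begin{itemize}
\item[(1)] \eqref{G} holds for every $t$, and $b\in\cL$. We put $\rho=1$ and $\varepsilon=1$.
\item[(2)] \eqref{flat} holds, \eqref{NT} holds for every $t$, and $b\in\cL$ satisfies \eqref{decay}. We put $\rho=\la x\ra$.
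\end{itemize}
Let $W=1+\rho^{-1}\la\xi\ra^{p-1}$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We use a change of unknown $(e^\Lambda)^w$, with weights at infinity of the kind used in \cite{Doi1}, \cite{KB}, \cite{ABZ1}.

\begin{Lemma}\label{weights}
On $J\times\R^n\times\{|\xi|\geq1\}$ there are real functions $\Lambda_1=\log|\xi|+\Lambda_0$ and $\Lambda_2$, of class $C^1$ in $t$, such that for some $c,C>0$
\begin{align}
X\Lambda_1&\leq-c\rho^{-1-\varepsilon/2}+C\rho^{-1}q,\label{L1}\\
|\xi|^{p-1}X\Lambda_2&\leq-cW+C+C|\xi|^{p-1}\big(\rho^{-1-\varepsilon/2}+\rho^{-1}q\big).\label{L2}
\end{align}
The functions $\Lambda_0$, $\partial_t\Lambda_0$, $\rho\nabla_x\Lambda_0$ satisfy the estimates of $S^0$. The functions $\Lambda_2$, $\partial_t\Lambda_2$, $\rho\nabla_x\Lambda_2$ satisfy them with an additional factor $\log(2+|\xi|)$. In case {\rm(1)}, $\Lambda_2=0$.
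\end{Lemma}

\begin{proof}
\emph{Case} (1). Inequality \eqref{L2} is trivial. Fix $t'\in J$. Using the ray at time $t'$ which issues from $(x,\xi)$, set
\[
\Lambda_0(x,\xi)=\int_0^S\Big(1-\frac sS\Big)(k-Nq)(t',x(s),\xi(s))\,ds .
\]
At time $t'$ we have $k+X\Lambda_0=Nq+S^{-1}\int_0^S(k-Nq)\,ds$. By \eqref{G} this is at most $Nq-2$ if $N$ is large. Hence $k+X\Lambda_0\leq Nq-1$ for $t$ near $t'$. A partition of unity in $t$ gives \eqref{L1}.

\emph{Case} (2). Put $v=|\xi|^{1-p}\nabla_\xi\Re a$ and $\vartheta=X\rho=x\cdot v/\rho$, so that $|\vartheta|\leq|v|$. By \eqref{flat},
\[
k=O(\rho^{-1-\varepsilon}),\qquad X\vartheta=\frac{|v|^2-\vartheta^2}{\rho}+O(\rho^{-1-\varepsilon}),\qquad|v|^2\geq c-Cq-C\rho^{-\varepsilon/2}.
\]
Let $\Lambda_\infty=-\chi(\rho/R)(1-\rho^{-\varepsilon/2})\vartheta$. For a large fixed $R$, since $\chi'\geq0$,
\begin{equation}\label{far}
X\Lambda_\infty\leq-\chi(\rho/R)\rho^{-1-\varepsilon/2}\Big(\frac\varepsilon2|v|^2-C\rho^{-\varepsilon/2}\Big)
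\leq-\chi(\rho/R)\rho^{-1-\varepsilon/2}(c'-C'q),
\end{equation}
with $c'>0$.

Fix $t'\in J$, and let $Y=\{\rho\leq2R,\ |\xi|=1,\ q(t',\cdot)=0\}$. We claim that $k+X\Theta<0$ on $Y$, at time $t'$, for some real $\Theta\in C_0^\infty(\R^n\times S^{n-1})$. We argue as in Sullivan \cite{Su}. If the claim fails, the Hahn--Banach theorem separates in $C(Y)$ the functions $k+X\Theta$ from the open cone of negative functions. This gives a probability measure $\mu$ on $Y$ with $\int(k+X\Theta)\,d\mu\geq0$ for all $\Theta$. Then $\int k\,d\mu\geq0$, and $\int X\Theta\,d\mu=0$ for all $\Theta$, so $\mu$ is invariant. Thus $\mu$ is trapping, contrary to Lemma \ref{measures}(i).

By compactness, $k+X\Theta\leq-c+Cq$ for $\rho\leq2R$ and $t$ near $t'$. A partition of unity in $t$ gives a function $\Theta$ with this property on all of $J$. For $\rho\geq2R$ we have $k+X\Theta\leq C\rho^{-1-\varepsilon}$. By \eqref{far}, the function $\Lambda_0=\Theta+N\Lambda_\infty$ satisfies \eqref{L1} for large $N$.

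Finally, put $y=|\xi|^{p-1}/\rho$ and
\[
\Lambda_2=-\vartheta\,l,\qquad l=1-\tfrac12\log\big(\rho^{-2}+|\xi|^{2-2p}\big).
\]
Then $\frac12\leq l\leq1+\log\min(\rho,|\xi|^{p-1})$ and $Xl=y^2(1+y^2)^{-1}\vartheta/\rho+O(\rho^{-1-\varepsilon})$. It follows that
\[
X\Lambda_2\leq-\frac{y^2}{2(1+y^2)}\,\frac{|v|^2}{\rho}+C\rho^{-1-\varepsilon/2}.
\]
Since $y^3/(1+y^2)\geq y-1$, the lower bound for $|v|^2$ gives \eqref{L2}. The symbol estimates follow from the formulas.
\end{proof}

\begin{Prop}\label{suff}
In both cases \eqref{CP} is well-posed in $H^\infty$. There are $d,\nu_0\geq0$, depending on $b$ and $J$, such that
\begin{equation}\label{energy}
\sup_J\|u\|_{\nu-d}\leq C_\nu\Big(\|g\|_{\nu+d}+\int_J\|f\|_{\nu+d}\,dt\Big)\qquad\text{for all }\nu\geq\nu_0 .
\end{equation}
In case {\rm(1)} one can take $d=0$.
\end{Prop}

\begin{proof}
Let
\[
\Lambda=\chi(|\xi|/R_1)\Big[\big(\nu-M'(t-T_0)\big)\Lambda_1+M\Lambda_2\Big],\qquad E=(e^\Lambda)^w .
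\]
We first choose $M$ so that the term $-cMW$ coming from \eqref{L2} dominates $\Im b+2W$. Next we choose $M'$ so that $M'\log|\xi|$ dominates $M\partial_t\Lambda_2$ up to a constant; in case (1) we take $M'=0$. Then we choose $\nu_0$ so that, for $\nu\geq\nu_0$, the negative term in \eqref{L1} absorbs the term $\rho^{-1-\varepsilon/2}$ in \eqref{L2}. For $R_1\geq1$ we obtain
\begin{equation}\label{symbineq}
e_0:=\Im b+|\xi|^{p-1}X\Lambda+\partial_t\Lambda\leq-2W+C_3+C_3\rho^{-1}|\xi|^{p-1}q,
\end{equation}
with $C_3\geq1$ depending on $\nu$ and $R_1$. The symbols $e^{\pm\Lambda}$ belong to $S^{\pm\nu+d}$, with $d$ independent of $\nu$, and with $d=0$ in case (1).

The operator $E$ is invertible if $R_1$ is large. Indeed, write $E(e^{-\Lambda})^w=1+\mathcal R$. The terms of positive order in the composition formula are bounded in $S^{-1/2}$ and supported in $|\xi|\geq R_1$. The remainder is a continuous bilinear function of $e^{\Lambda}-1$ and $e^{-\Lambda}-1$, which tend to $0$ in a fixed symbol class as $R_1\to\infty$. So the $L^2$ norm of $\mathcal R$ tends to $0$. As $\mathcal R$ has negative order, $1+\mathcal R$ is then invertible on every Sobolev space. The same applies to $(e^{-\Lambda})^wE$. Thus $E^{-1}=(e^{-\Lambda})^w(1+\mathcal R)^{-1}$, and the last factor is a finite Neumann sum up to an operator of arbitrarily negative order.

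Let $\Sigma^j$ be the class of symbols whose derivatives $\partial_\xi^\alpha\partial_x^\beta$ are $O(W\la\xi\ra^{j-|\alpha|+\delta})$ for every $\delta>0$. In a term of order $l\geq1$ of the composition formula, at least one factor is differentiated in $x$. Hence that term lies in $e^\Lambda\Sigma^{1-l}$ for the composition of $e^\Lambda$ with $a$, and in $e^\Lambda\Sigma^{-l}$ for the composition with $b$. Consequently, modulo operators bounded on $L^2$,
\[
EP_bE^{-1}=D_t+\big(a+b+i\{a,\Lambda\}+i\partial_t\Lambda+e_1\big)^w,\qquad e_1\in\Sigma^{-1},
\]
where $\{a,\Lambda\}=\nabla_\xi a\cdot\nabla_x\Lambda-\nabla_xa\cdot\nabla_\xi\Lambda$. The imaginary part of the symbol in parentheses is $-\tilde q+e_2$, with
\begin{align*}
\tilde q&=|\xi|^pq-C_3\chi(|\xi|/C_3)\rho^{-1}|\xi|^{p-1}q\geq0,\\
e_2&=e_0+\Im e_1-C_3\chi(|\xi|/C_3)\rho^{-1}|\xi|^{p-1}q\in\Sigma^0 .
\end{align*}
By Theorem \ref{FP}, $-\tilde q^w\leq e_3^w$ with a real $e_3\in\Sigma^{-1}$. By \eqref{symbineq}, $C_4-e_2-e_3\geq W$ for a large constant $C_4$. The square root of this symbol obeys the estimates of $\Sigma^0$ with $W^{1/2}$ in place of $W$. After finitely many of the usual corrections, each of which gains one order, we can write $(C_4-e_2-e_3)^w$ as the square of a symmetric operator plus a bounded one. Therefore
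\[
EP_bE^{-1}=D_t+\mathcal A(t),\qquad\Im\la\mathcal A(t)w,w\ra\leq C\|w\|^2\quad(w\in H^\infty).
\]

By Gronwall's lemma, $D_t+\mathcal A$ satisfies the forward $L^2$ energy estimate, and its adjoint satisfies the backward one. The first gives \eqref{energy} and uniqueness. The second gives, by duality, a solution $u$ with $Eu\in L^\infty(J;L^2)$. This $u$ is bounded in $H^{\nu-d}$ and, by the equation, Lipschitz with values in $H^{\nu-d-p}$. The solutions obtained for all large $\nu$ coincide, by \eqref{energy} with $\nu=\nu_0$. Hence $u\in C(J;H^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}]
Proposition \ref{suff} gives the ``if'' part of Theorem \ref{th1} and the implication (iii)$\Rightarrow$(ii) of Theorem \ref{th2}. The implication (ii)$\Rightarrow$(i) is clear.

Conversely, well-posedness for $b=0$ gives $\Im a\leq0$, by Lemma \ref{LM}. If \eqref{G} fails at some $t_*$, Lemma \ref{measures}(ii) and Proposition \ref{main} give a test term for which \eqref{CP} is not well-posed. If \eqref{NT} fails, Lemma \ref{measures}(i) puts us in the compact case, and this test term vanishes for $x$ outside a compact set. It is smooth if we use \eqref{typeI}. Under \eqref{hess} we may use \eqref{typeII}, and then it is differential.
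\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The symbol $a=\sum g^{jl}\xi_j\xi_l$ is real and satisfies \eqref{flat} and \eqref{hess}. By Lemma \ref{measures}(i), the condition on the rays in the statement is \eqref{NT}. Every operator in the statement is a $P_b$ with $b$ satisfying \eqref{decay}. Every $P_b$ with $b^w$ differential and compactly supported in $x$ is one of the operators in the statement. So the result follows from Theorems \ref{th2} and \ref{th3}.
\end{proof}

\appendix
\section{}

We use the Oseledets--Pesin reduction theorem in the following form (see the supplement by Katok and Mendoza in \cite{KH}, Section S.2).

\begin{Th}\label{pesin}
Let $\psi$ be a homeomorphism of a compact metric space $K$, let $\mu$ be an ergodic probability measure, and let $A:K\to GL(2n,\R)$ be continuous. Let $\R^{2n}=E^+_\omega\oplus E^-_\omega$ be the invariant splitting, defined almost everywhere, which corresponds to the positive and to the nonpositive Lyapunov exponents. There are $\kappa\in(0,1/2)$, a measurable function $\ell\geq1$, and measurable norms with $|Z|_\omega=\max(|Z^+|_\omega,|Z^-|_\omega)$, such that almost everywhere
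\begin{gather*}
\ell(\omega)^{-1}|Z|\leq|Z|_\omega\leq\ell(\omega)|Z|,\qquad\tfrac12\leq\ell(\psi\omega)/\ell(\omega)\leq2,\\
|A(\omega)Z^+|_{\psi\omega}\geq e^{2\kappa}|Z^+|_\omega,\qquad|A(\omega)Z^-|_{\psi\omega}\leq e^\kappa|Z^-|_\omega .
\end{gather*}
Moreover, along almost every orbit, uniformly for $0\leq i\leq j\leq m$,
\begin{equation}\label{subexp}
\ell_j\leq e^{o(m)},\qquad\big\|A_{j-1}\cdots A_i|_{E^-_{\omega_i}}\big\|\leq e^{o(m)}.
\end{equation}
\end{Th}

The first bound in \eqref{subexp} is Birkhoff's theorem for the bounded function $\log\ell\circ\psi-\log\ell$, whose mean is zero by recurrence. The second follows by applying the reduction theorem with an arbitrarily small parameter.

The next lemma says that damping does not delocalize a wave packet. Related estimates for this class of symbols are in Tataru \cite{Tat}. Let $\|w\|^2_{N,Z}$ be the sum of the numbers $\|YT_{-Z}w\|^2$, where $Y$ runs over the products of at most $N$ of the operators $y_i$, $D_{y_i}$.

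\begin{Lemma}\label{moments}
Let $H(\tau,Z)$ be continuous in $\tau\in[0,\theta]$ and smooth in $Z$, with $\Im H\leq0$ and $|\partial_Z^\alpha H|\leq C_\alpha$ for $|\alpha|\geq2$. Let $Z(\tau)$ be a $C^1$ curve whose velocity differs by at most $1$ from the Hamilton field of $\Re H$. Then, for $w\in C^1([0,\theta];\mathcal S)$ and $N\geq0$,
\[
\|w(\tau)\|_{N,Z(\tau)}\leq C\Big(\|w(0)\|_{N,Z(0)}+\int_0^\tau\|(D_\tau+H^w)w\|_{N,Z(\tau')}\,d\tau'\Big),
\]
where $C$ depends only on $n$, $N$, $\theta$ and the $C_\alpha$.
\end{Lemma}

\begin{proof}
Conjugating by $T_{Z(\tau)}$, we may assume that $Z(\tau)=0$ and $|\nabla\Re H(\tau,0)|\leq1$. Let $Q=-\Im H$. Since $Q\geq0$ and $Q''$ is bounded, $|\nabla Q|^2\leq CQ$. If $c$ is $Q$ or a first derivative of $Q$, then
\[
\la c^wv_1,v_2\ra=\int c(Z)\la v_1,\varphi_Z\ra\la\varphi_Z,v_2\ra\,dZ+O(\|v_1\|\,\|v_2\|).
\]
Indeed, the Weyl symbol of the form defined by the integral is the convolution of $c$ with an even Gaussian. It differs from $c$ by an element of $S^0_{0,0}$, to which the Calder\'on--Vaillancourt theorem applies. With $[v]^2=\int Q|\la v,\varphi_Z\ra|^2\,dZ$, we deduce
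\[
\la Q^wv,v\ra\geq[v]^2-C\|v\|^2,\qquad|\la(\partial Q)^wv_1,v_2\ra|\leq C\|v_1\|\big([v_2]+\|v_2\|\big).
\]

Let $Y$ be a product of length at most $N$. The commutator $[H^w,Y]$ is a linear combination of terms $(\partial^\alpha H)^wY'$, with $|\alpha|\geq1$ and $Y'$ of length at most $N-1$. For $|\alpha|\geq2$ the first factor is bounded. By Taylor's formula, a first derivative of $\Re H$ is a combination of $1$ and of the coordinates, with coefficients in $S^0_{0,0}$. So $\|(\partial\Re H)^wY'w\|\leq C\|w\|_{N,0}$. With $f=(D_\tau+H^w)w$, we obtain
\[
\frac d{d\tau}\|Yw\|^2\leq-2[Yw]^2+C[Yw]\,\|w\|_{N,0}+C\|w\|_{N,0}^2+2\|f\|_{N,0}\|w\|_{N,0}.
\]
The sum of the first two terms on the right is at most $C\|w\|^2_{N,0}$. We sum over $Y$ and apply Gronwall's lemma.
\end{proof}

The following facts belong to the calculus of Gaussian kernels (cf.\ \cite{H2}).

\begin{Lemma}\label{gauss}
Let $Q(\tau,\cdot)$ be complex quadratic forms on $\R^{2n}$, continuous in $\tau\in[0,\theta]$, with $\Im Q\leq0$. Then $D_\tau+Q^w$ has a contractive propagator $V(\tau)$, and $V(\tau)\varphi_Z$ is a Gaussian depending continuously on $Q$ and $\tau$. If $\cM,\cM'$ are finite products of such propagators and of unitary dilations, and $\gamma(\cM)=|\la\cM\varphi,\varphi\ra|$, then
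\[
\gamma(\cM)>0,\qquad|\la\cM\varphi_Z,\varphi_{Z'}\ra|\leq\gamma(\cM),\qquad\gamma(\cM'\cM)\geq2^{-n/2}\gamma(\cM')\gamma(\cM).
\]
\end{Lemma}

\begin{proof}
We look for solutions $\exp i(\frac12Gy\cdot y+v\cdot y+c)$, with $G$ symmetric and $\Im G>0$. The equation holds under three conditions: the graph of $G$ is transported by the complex Hamilton flow of $Q$; the vector $v$ solves a homogeneous linear system determined by $G$ and $Q$; and $\dot c$ is a function of $\tau$ plus a quadratic form in $v$, both determined by $G$ and $Q$. Along the flow, with $Z=(y,\eta)\in\mathbb C^{2n}$,
\[
\frac d{d\tau}\Im(\bar y\cdot\eta)=-\bar Z\cdot(\Im Q'')Z\geq0 .
\]
So the transported space remains a graph with $\Im G>0$, and these solutions exist on $[0,\theta]$. As $-\Im Q$ is a sum of squares of real linear forms, $(\Im Q)^w\leq0$. Hence $V(\tau)$ extends from the span of the $\varphi_Z$ to a contraction of $L^2$.

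The description of $G,v,c$ shows that
\[
\la\cM\varphi_Z,\varphi_{Z'}\ra=\la\cM\varphi,\varphi\ra\,e^{\mathcal Q(Z,Z')},
\]
where the first factor is not zero and $\mathcal Q$ is a complex quadratic form. The left-hand side is bounded, so $\Re\mathcal Q\leq0$. This proves the first two assertions.

The adjoint of $V(\theta)$ is the propagator associated with $-\overline{Q(\theta-\tau,\cdot)}$, which is of the same type. Thus $\cM\varphi$ and $\cM'^*\varphi$ are multiples of $e^{-S_1y\cdot y/2}$ and $e^{-S_2y\cdot y/2}$, with $S_i$ symmetric and $\Re S_i>0$. The matrices $N_i=(1-S_i)(1+S_i)^{-1}$ have norm at most $1$, and
\[
1-N_1\bar N_2=2(1+S_1)^{-1}(S_1+\bar S_2)(1+\bar S_2)^{-1}.
\]
Computing the three Gaussian integrals, we find
\[
\frac{\gamma(\cM'\cM)}{\gamma(\cM')\gamma(\cM)}=|\det(1-N_1\bar N_2)|^{-1/2}\geq2^{-n/2}.\qedhere
\]
\end{proof}

Lastly, we state the Fefferman--Phong inequality in the form used in Section \ref{sec5}.

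\begin{Th}\label{FP}
Let $\rho=1$ or $\rho=\la x\ra$, and let $S(\cdot)$ denote the symbol classes of the metric $\rho^{-2}dx^2+\la\xi\ra^{-2}d\xi^2$. If $0\leq c\in S(\la\xi\ra^p)$, then $c^w\geq-e^w$ for a real $e\in S(\rho^{-2}\la\xi\ra^{p-2})$, whose seminorms are controlled by those of $c$.
\end{Th}

To obtain this form, put $\Theta=\rho^{-1}\la\xi\ra^{p/2-1}$. By \cite[Theorem 18.6.8]{H}, $(c\Theta^{-2})^w\geq-C$. The symbol of $\Theta^w(c\Theta^{-2})^w\Theta^w-c^w$ lies in $S(\Theta^2)$, because the first order terms cancel.

\end{document}
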